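\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\hodge}{H^{1,1}_{\mathbf{R}}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{Degree growth of surface maps via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Boucksom, Favre and Jonsson
  on the degrees of iterates of a meromorphic selfmap of a compact
  K\"ahler surface. The normalized pullbacks of a K\"ahler class form
  an orbit of a Euclidean contraction, and the triangle inequality
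  then yields the theorem, with an optimal explicit error term.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
Consider a dominant meromorphic selfmap $F$ of a connected compact
K\"ahler surface $X$, and a K\"ahler class $\om$ with $(\om^2)_X=1$.
The \emph{degrees} of the iterates of $F$ are the numbers
\begin{equation*}
  \deg_\om(F^n):=((F^n)^*\om\cdot\om)_X .
\end{equation*}
Their growth is governed by the \emph{asymptotic degree}
$\la_1:=\lim_n\deg_\om(F^n)^{1/n}$ and by the topological degree
$\la_2$ of $F$. One always has $\la_1^2\ge\la_2$
(see Corollary~\ref{cor:fekete}).
We shall prove the main result of Boucksom, Favre and
Jonsson~\cite{BFJ} in the following form.
\begin{mainthm}
  If $\la_1^2>\la_2$, there is a number $b=b(\om)\ge\frac12$ for which
  \begin{equation}\label{eq:main}
    \left|\deg_\om(F^n)-b\bigl(\la_1^n+(\la_2/\la_1)^n\bigr)\right|
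    \le(2b-1)\,\la_2^{n/2}
    \quad\text{for all $n\ge0$}.
    \tag{$*$}
  \end{equation}
  In particular, $\deg_\om(F^n)=b\la_1^n+O(\la_2^{n/2})$.
\end{mainthm}
The last assertion is the statement in~\cite{BFJ}.
Equality can hold in~\eqref{eq:main} for all $n$, with any
prescribed $b\ge\frac12$: see Remark~\ref{rem:sharp}.

When pullback on $H^{1,1}$ is compatible with iteration on some model
of $X$, degree growth is a matter of linear algebra. Diller and
Favre~\cite{DiF} found such models for bimeromorphic maps, but they do
not exist in general~\cite{Fa}. The proof in~\cite{BFJ} therefore works
on all blowups of $X$ simultaneously. It builds a Hilbert space of
classes, also used by Cantat~\cite{Ca}, obtains nef eigenclasses for
$F^*$ and $F_*$ as limits of Perron--Frobenius vectors, and then
establishes a spectral gap. Dang and Favre~\cite{DaF} carried this
method to higher dimension.

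More recent arguments handle finitely many iterates at a time. This
is the case for the recursive inequalities of Xie~\cite{Xie}, and for
the work of Hu~\cite{Hu}, which is the closest to ours and contains
the simplest earlier proof we know. Building on~\cite{HJ}, Hu
derives a four-point Ptolemy inequality from the sign of a $4\times4$
determinant, and uses it to bound the second differences of
$\log\deg_\om(F^n)$. The asymptotic formula follows by summing twice
and exponentiating. That method applies in every dimension and
codimension, whereas ours is specific to surfaces.

Our proof needs neither the spectral theory nor any of these steps.
Put $u_n=\la_1^{-n}(F^n)^*\om$, the pullbacks being taken on a
sufficiently high blowup. We show that the intersection form is negative
semidefinite on the span of the differences $u_i-u_j$. The reason is
simply that an interval contains the weighted means of its points.
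Thus the $u_n$ are points of a Euclidean affine space, and the shift
$u_n\mapsto u_{n+1}$ multiplies distances by $\sqrt{\la_2}/\la_1<1$.
Inequality~\eqref{eq:main} is the square of the triangle inequality for
$u_0$, $u_n$ and $u_{n+m}$, in the limit $m\to\infty$. The positivity
of $b$ requires no argument, since $2b-1$ is a squared distance.

The ingredients have classical antecedents. Averaging with a series near
its point of divergence is the device of Patterson~\cite{Pa}, and of the
resolvent construction of eigenclasses in~\cite{DaF}. The Euclidean
picture is that of the upper half-space, where a hyperbolic isometry
fixing infinity is a similarity; compare~\cite[\S2.4, \S4.1]{MP}.
The numbers $\la_2^{-n/2}\deg_\om(F^n)$ define a Toeplitz form with one
positive square, and our semidefiniteness statement is akin to the
existence of definitizing polynomials in the theory of Iokhvidov and
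Krein~\cite{IK}. We use no result from the papers cited so far.

There are three sections. The geometry is confined to the first, and
the second proves the Main Theorem. The third, on which the proof does
not depend, discusses the constant $b$ and the case $\la_1^2=\la_2$.

\smallskip
\noindent\emph{Remark on the setting}.
The proof also applies to a smooth projective surface over an
algebraically closed field, with $\om$ an ample class in the real
N\'eron--Severi space and $\la_2$ the degree of the extension of
function fields defined by $F$. Formula~\eqref{eq:gram} below is then
an instance of the projection formula.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classes on blowups}
We rely on two textbook facts, for which see~\cite{BHPV}.
First, finitely many meromorphic selfmaps of $X$ can be lifted to
holomorphic maps $Y\to X$ by a single composition of point blowups
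$\pi:Y\to X$, and $Y$ is again K\"ahler. Second, by the Hodge index
theorem, the intersection form on $\hodge(Y)$ is negative definite on
the orthogonal complement of any class of positive square.

\subsection{Pullbacks of the K\"ahler class}\label{sec:pull}
Write $d_n:=\deg_\om(F^n)$, so that $d_0=1$, and fix a K\"ahler form
$\Omega$ in the class $\om$. Given $N\ge0$, choose $\pi:Y\to X$ such
that $f_i:=F^i\circ\pi$ is holomorphic for $0\le i\le N$.
For $n\le N$ we have $(F^n)^*\om=\pi_*f_n^*\om$ by definition, so
\begin{equation*}
  d_n=(f_0^*\om\cdot f_n^*\om)_Y=\int_X\Omega\wedge(F^n)^*\Omega>0 .
\end{equation*}
Here and below, we integrate outside a proper analytic subset.
Off such subsets, $F^i$ is a covering with $\la_2^i$ sheets.
For $0\le i\le j\le N$, a change of variables therefore gives
\begin{equation}\label{eq:gram}
  (f_i^*\om\cdot f_j^*\om)_Y
  =\int_X(F^i)^*\bigl(\Omega\wedge(F^{j-i})^*\Omega\bigr)
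  =\la_2^i\,d_{j-i}.
\end{equation}

\subsection{The intersection form}
It is convenient to record these numbers without reference to $Y$.
\begin{defi}
  Let $V$ be the real vector space with basis $e_0,e_1,\dots$, endowed
  with the symmetric bilinear form given by
  $(e_i\cdot e_j):=\la_2^i\,d_{j-i}$ for $i\le j$.
  The shift $S:V\to V$ is the linear map with $Se_i=e_{i+1}$.
\end{defi}
Elements of $V$ are finite sums $\alpha=\sum_ic_ie_i$, and we write
$\alpha^2$ for $(\alpha\cdot\alpha)$.
\begin{prop}\label{prop:form}
  Let $\alpha\in V$. Then
  \begin{itemize}
  \item[(i)] $(S\alpha)^2=\la_2\,\alpha^2$;
  \item[(ii)] if $(\alpha\cdot e_0)=0$, then $\alpha^2\le0$.
  \end{itemize}
\end{prop}
\begin{proof}
  Part~(i) is clear from the definition. For~(ii), take $N$ with
  $\alpha$ in the span of $e_0,\dots,e_N$. By~\eqref{eq:gram}, the
  linear map $e_i\mapsto f_i^*\om$ from this span to $\hodge(Y)$
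  preserves the bilinear forms. As $e_0^2=1$, the Hodge index theorem
  applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degree growth}
The hypothesis $\la_1^2>\la_2$ will enter only in the proof of the
Main Theorem itself.

\subsection{The asymptotic degree}
Everything rests on the following observation.
\begin{lem}\label{lem:key}
  For $\alpha=\sum_ic_ie_i\in V$ and $n\ge0$, the number
  $t_n:=\sum_ic_i\,d_{n+i}/d_n$ satisfies $(\alpha-t_ne_0)^2\le0$.
\end{lem}
\begin{proof}
  The vector $S^n(\alpha-t_ne_0)=\sum_ic_ie_{n+i}-t_ne_n$ is orthogonal
  to $e_0$. Now apply both parts of Proposition~\ref{prop:form}.
\end{proof}
The standard properties of $\la_1$ (compare~\cite[Proposition~3.1]{BFJ})
are a special case.
\begin{cor}\label{cor:fekete}
  The limit $\la_1=\lim_nd_n^{1/n}$ exists. We have $\la_1^2\ge\la_2$,
  and $2d_n\ge\la_1^n$ for all $n$.
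\end{cor}
\begin{proof}
  For $\alpha=e_m$ the lemma reads $\la_2^m-2t_nd_m+t_n^2\le0$, where
  $t_n=d_{n+m}/d_n>0$. Hence $t_n\le2d_m$, so the sequence $(2d_n)$ is
  submultiplicative, and by Fekete's lemma $(2d_n)^{1/n}$ converges to
  its infimum. The case $n=0$ gives $d_m^2\ge\la_2^m$, whence
  $\la_1^2\ge\la_2$.
\end{proof}

\subsection{A Euclidean contraction}
\begin{thm}\label{thm:negative}
  We have $\alpha^2\le0$ for every $\alpha$ in the hyperplane
  \begin{equation*}
    H:=\Bigl\{\sum_ic_ie_i\in V\ \Big|\ \sum_ic_i\la_1^i=0\Bigr\}.
  \end{equation*}
  Consequently, $\|\alpha\|:=\sqrt{-\alpha^2}$ is a seminorm on $H$.
\end{thm}
\begin{proof}[Proof of the Main Theorem]
  Set $q:=\sqrt{\la_2}/\la_1<1$ and $u_n:=\la_1^{-n}e_n$. The
  differences $u_i-u_j$ lie in $H$, and the distance
  $r_n:=\|u_n-u_0\|$ is given by
  \begin{equation}\label{eq:dist}
    r_n^2=2\la_1^{-n}d_n-1-q^{2n}.
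  \end{equation}
  Since $u_{n+m}-u_n=\la_1^{-n}S^n(u_m-u_0)$, the triangle inequality
  and Proposition~\ref{prop:form}~(i) yield
  \begin{equation}\label{eq:triangle}
    |r_{n+m}-r_n|\le\|u_{n+m}-u_n\|=q^nr_m .
  \end{equation}
  Taking $m=1$ shows that $(r_n)$ converges to some $r\ge0$.
  Letting $m\to\infty$ then gives $(1-q^n)r\le r_n\le(1+q^n)r$.
  We square these inequalities and insert~\eqref{eq:dist}:
  \begin{equation*}
    \left|2\la_1^{-n}d_n-(1+r^2)(1+q^{2n})\right|\le2r^2q^n .
  \end{equation*}
  Multiplied by $\la_1^n/2$, this is~\eqref{eq:main} with
  $b:=(1+r^2)/2$. The last assertion of the theorem follows because
  $\la_2/\la_1\le\sqrt{\la_2}$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:negative}]
  Let $\alpha=\sum_ic_ie_i\in H$. As $(\alpha-te_0)^2$ is a monic
  quadratic polynomial in $t$, the set
  \begin{equation*}
    I:=\{t\in\R\mid(\alpha-te_0)^2\le0\}
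  \end{equation*}
  is a compact interval. It contains all the numbers $t_n$ of
  Lemma~\ref{lem:key}, and we must show that it contains $0$.

  For $0<s<1/\la_1$ the series $G(s):=\sum_{n\ge0}d_ns^n$ converges,
  and $I$ contains the weighted mean
  \begin{equation*}
    \frac1{G(s)}\sum_{n\ge0}d_ns^n\,t_n
    =\sum_i\frac{c_i}{G(s)}\sum_{n\ge0}d_{n+i}s^n
    =\sum_ic_is^{-i}\Bigl(1-\frac1{G(s)}\sum_{k<i}d_ks^k\Bigr).
  \end{equation*}
  Let $s$ increase to $1/\la_1$. Then $G(s)\to\infty$, since
  $2d_n\ge\la_1^n$. The finite sum on the right thus tends to
  $\sum_ic_i\la_1^i=0$, and so $0\in I$.
\end{proof}
\begin{rmk}
  The eigenclass $\theta_*$ of~\cite[Theorem~3.2]{BFJ} satisfies
  $((F^i)^*\om\cdot\theta_*)=\la_1^i(\om\cdot\theta_*)$, so $H$
  corresponds to its orthogonal complement. The point of
  Theorem~\ref{thm:negative} is that this hyperplane can be written
  down, and shown to be semidefinite, without constructing $\theta_*$.
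  We do not recover the spectral description of $F^*$ and $F_*$
  in~\cite[Theorem~3.5]{BFJ}.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements}
The way $b$ varies with $\om$ is described in~\cite[Remark~3.7]{BFJ}.
That description can also be obtained in finite dimensions.
\begin{prop}
  If $\la_1^2>\la_2$, there are nef classes
  $\alpha^*,\alpha_*\in\hodge(X)$ with
  $b(\om')=(\alpha^*\cdot\om')_X(\alpha_*\cdot\om')_X$ for every
  K\"ahler class $\om'$ of square one.
\end{prop}
\begin{proof}
  In the notation of \S\ref{sec:pull}, define bilinear forms on
  $\hodge(X)$ by
  $B_n(\beta,\gamma):=\la_1^{-n}(f_n^*\beta\cdot f_0^*\gamma)_Y$.
  Every smooth real $(1,1)$-form lies between two multiples of
  $\Omega$, so $|B_n(\beta,\gamma)|\le C_{\beta,\gamma}B_n(\om,\om)$.
  By symmetry in the two K\"ahler classes, $\om$ and $\om'$ therefore
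  define the same $\la_1$. By the Main Theorem, the sequence $(B_n)$ is
  bounded, and any cluster value $B$ satisfies $B(\om',\om')=b(\om')$.
  Fix such a $B$.

  Given $\beta$, the numbers $\tau_n:=B_n(\beta,\om)/B_n(\om,\om)$ are
  bounded. The class $f_n^*(\beta-\tau_n\om)$ is orthogonal to
  $f_0^*\om$ and has square $O(\la_2^n)$. If $(\gamma\cdot\om)_X=0$,
  the Cauchy--Schwarz inequality in $(f_0^*\om)^\perp$ gives
  $B_n(\beta-\tau_n\om,\gamma)=O(q^n)$, where $q=\sqrt{\la_2}/\la_1$.
  This estimate is trivial for $\gamma=\om$, hence holds for all
  $\gamma$. In the limit,
  \begin{equation*}
    B(\beta,\gamma)=B(\beta,\om)\,B(\om,\gamma)/b(\om).
  \end{equation*}
  The linear forms $B(\cdot,\om)$ and $B(\om,\cdot)$ are represented by
  cluster values of the classes $\la_1^{-n}f_{n*}f_0^*\om$ and
  $\la_1^{-n}f_{0*}f_n^*\om$. These are nef, because nefness is stable
  under pullback and pushforward by surjective holomorphic maps of
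  compact K\"ahler surfaces. Dividing one of them by $b(\om)$ gives the
  required pair.
\end{proof}
\begin{rmk}\label{rem:sharp}
  Let $X=E\times E$ with $E$ an elliptic curve, and let
  $F(z,w)=(2z,-w)$, so that $\la_2=4$. For $0\le c<1$, let $\om$ be the
  class of square one proportional to that of
  \begin{equation*}
    \sqrt{-1}\,\bigl(dz\wedge d\bar z+dw\wedge d\bar w
    +c\,dz\wedge d\bar w+c\,dw\wedge d\bar z\bigr).
  \end{equation*}
  With $b=1/(2-2c^2)$, a direct computation gives
  \begin{equation*}
    \deg_\om(F^n)=\frac{4^n+1-2c^2(-2)^n}{2-2c^2}
    =b\,(4^n+1)-(2b-1)(-2)^n .
  \end{equation*}
  Thus $\la_1=4$, and the lower and upper bounds in~\eqref{eq:main} are
  attained alternately. Every $b\ge\frac12$ occurs.
\end{rmk}
\begin{rmk}
  When $\la_1^2=\la_2$, formulas~\eqref{eq:dist}
  and~\eqref{eq:triangle} remain valid with $q=1$, and show that
  $(r_n)$ is subadditive. Hence $r_n/n$ converges and $r_n\le nr_1$.
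  In terms of degrees, $n^{-2}\la_1^{-n}\deg_\om(F^n)$ has a finite
  limit, possibly zero, and
  \begin{equation*}
    \la_1^n\le\deg_\om(F^n)
    \le\la_1^n+n^2\la_1^{n-1}\bigl(\deg_\om(F)-\la_1\bigr).
  \end{equation*}
  The bound $O(n^2\la_1^n)$ is the surface case
  of~\cite[Theorem~1.1]{Hu}.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
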